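\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Hurwitz zeta-function with quadratic parameter]
{Large values of the Hurwitz zeta-function with quadratic irrational parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
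In this paper, we show that the multiplicative relations among the numbers $n+\alpha$ force the Hurwitz zeta-function to take very large values when $\alpha$ is a quadratic irrational.
We prove that $|\zeta(\sigma+it,\alpha)|$ reaches $\exp((\log t)^c)$ for $1/2<\sigma<5/8$, and that it exceeds every power of $\log t$ for $1/2<\sigma<1$.
The previous lower bound was $(\log t)^{1-\sigma}$.
We also prove that the limit distribution has a far heavier tail than for a transcendental parameter.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
For $0<\alpha\leq1$, the Hurwitz zeta-function is the meromorphic continuation of
\[
\zeta(s,\alpha)=\sum_{n=0}^{\infty}\frac{1}{(n+\alpha)^s},\qquad s=\sigma+it,\quad\sigma>1.
\]
We are concerned with its large values on a fixed line with $1/2<\sigma<1$.
For $\alpha=1$, Montgomery \cite{Montgomery} found values as large as $\exp(c(\log t)^{1-\sigma}(\log\log t)^{-\sigma})$.
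Rational parameters were studied by Ramachandra--Sankaranarayanan \cite{RS1}, and Yang--Zhao--Zhou \cite{YZZ} recently obtained values of this size for them.
The paper \cite{RS1} also treats some specially constructed irrational numbers with extremely good rational approximations, and points out that other irrational parameters appear much harder.
For a general parameter, the known result is
\begin{equation}\label{eq:RS}
\zeta(\sigma+it,\alpha)=\Omega\big((\log t)^{1-\sigma}\big),
\end{equation}
proved in \cite{RS2}; see also the account in \cite{YZZ}.
To our knowledge, the exponent $1-\sigma$ has not been improved for any algebraic irrational $\alpha$.

This exponent is the one suggested by independence.
The limit distribution of $\zeta(\sigma+it,\alpha)$ in the $t$-aspect is the law of a random series
\[
\zeta(\sigma,\X_\alpha)=\sum_{n=0}^{\infty}\frac{\X_\alpha(n)}{(n+\alpha)^\sigma},\qquad|\X_\alpha(n)|=1.
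\]
If $\alpha$ is transcendental, the $\X_\alpha(n)$ are independent and uniformly distributed \cite{JW}.
Estimating the first $cV^{1/(1-\sigma)}$ terms trivially and the others by Hoeffding's inequality, we then get, for large $V$,
\begin{equation}\label{eq:indep}
\mathbf{P}(|\zeta(\sigma,\X_\alpha)|>V)\leq\exp\big(-c'V^{1/(1-\sigma)}\big).
\end{equation}
The right-hand side equals $1/T$ when $V\asymp(\log T)^{1-\sigma}$.

For algebraic $\alpha$, Mine \cite{Mine} constructed random variables such that the mean of $\prod\X_\alpha(n)^{e_n}$ is $1$ if $\prod(n+\alpha)^{e_n}=1$ and $0$ otherwise, and he proved the limit theorem with them.
By a lemma of Cassels \cite{Cassels}, more than half of these variables are still independent, and the approximation theorem of \cite{Mine} rests on this fact.
On the other hand, Dubickas \cite{Dubickas} found multiplicative relations among the $n+\alpha$ in degree two.
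It is natural to ask whether such relations are numerous enough to change the nature of the value-distribution.
Our first result shows that they are, for every quadratic irrational.

\begin{theorem}\label{thm:1}
Let $0<\alpha<1$ be a quadratic irrational number.
\begin{itemize}
\item[(i)] Let $1/2<\sigma<5/8$ and $c=(5-8\sigma)/25$. Then, for all large $T$,
\[
\max_{\sqrt T\leq t\leq T}|\zeta(\sigma+it,\alpha)|\geq\exp\big((\log T)^c\big).
\]
\item[(ii)] Let $1/2<\sigma<1$ and $A>0$. Then the same maximum is at least $(\log T)^A$ for all large $T$.
\end{itemize}
\end{theorem}

The second result says that nothing like \eqref{eq:indep} holds for the random variable of \cite{Mine}.

\begin{theorem}\label{thm:2}
Let $0<\alpha<1$ be a quadratic irrational number.
\begin{itemize}
\item[(i)] Let $1/2<\sigma<5/8$ and $c=(5-8\sigma)/25$. Then, for all large $V$,
\[
\mathbf{P}(|\zeta(\sigma,\X_\alpha)|>V)\geq\exp\big(-(\log V)^{1/c}\big).
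\]
\item[(ii)] Let $1/2<\sigma<1$ and $\epsilon>0$. Then the same probability is at least $\exp(-V^\epsilon)$ for all large $V$.
\end{itemize}
\end{theorem}

Both theorems come from an arithmetic statement which goes in the opposite direction to the Cassels lemma.
Put $K=\mathbb{Q}(\alpha)$.
An element of $K^\times$ is called a \emph{$y$-unit} if its factorization involves only prime ideals of norm at most $y$.
Let $\mathcal{E}(N,y)$ be the number of pairs of integers $1\leq m,n\leq N$ for which $(m+\alpha)/(n+\alpha)$ is a $y$-unit.

\begin{theorem}\label{thm:3}
Let $0<\alpha<1$ be a quadratic irrational number.
\begin{itemize}
\item[(i)] If $0<\kappa\leq1/24$, then $\mathcal{E}(R^{2+3\kappa},(\log R)^{1/\kappa})\geq R^{5/2-8\kappa}$ for all large $R$.
\item[(ii)] If $\eta>0$, then $\mathcal{E}(N,N^\eta)\geq N^{2-\eta}$ for all large $N$.
\end{itemize}
\end{theorem}

\begin{remark}
Andersson \cite{Andersson} related the multiplicative dependence of the $n+\alpha$ to smooth values of polynomials.
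Quadratic polynomials take infinitely many $n^\eta$-smooth values by Bober--Fretwell--Martin--Wooley \cite{BFMW}, but their sequences are too sparse for our purpose.
Results giving a positive density, such as that of Harman \cite{Harman}, do not allow small $\eta$.

Part (i) of Theorem \ref{thm:3} rests on a dispersion estimate for moduli up to $N^{5/4-\epsilon}$.
It is close to the Type II estimates of Merikoski \cite{Merikoski} and Grimmelt--Merikoski \cite{GM}, and the exponent $5/4$ appears in the latter.
The idea of sorting solutions by a remaining cofactor is familiar from the work on $S$-unit equations by Konyagin--Soundararajan \cite{KS} and Harper \cite{Harper}.
For part (ii), we adapt the method of Matom\"aki--Radziwi\l\l\ \cite{MR} and the entropy decrement argument of Tao \cite{Tao} to the Farey sequence.
These tools were applied to consecutive smooth integers by Ter\"av\"ainen \cite{Teravainen}, and the first was applied to narrow Gaussian sectors by J\"arviniemi--Ter\"av\"ainen \cite{JT}.
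\end{remark}

\begin{remark}
We expect Theorem \ref{thm:1}\,(i) to hold with some $c>0$ for all $1/2<\sigma<1$, but we do not prove this.
Our methods give no result for algebraic parameters of degree at least three.
\end{remark}

\subsection*{Organization of the paper}
The remaining four sections are arranged as follows.
\begin{itemize}
\item In Section \ref{sec:2}, Theorems \ref{thm:1} and \ref{thm:2} are deduced from Theorem \ref{thm:3}.
\item In Section \ref{sec:3}, we factorize $n+\alpha$ by means of matrices in $\SL(\Z)$ and prove Theorem \ref{thm:3}\,(i).
\item Section \ref{sec:4} treats the distribution of smooth ideals in almost all very narrow sectors.
\item This is used in Section \ref{sec:5} to prove Theorem \ref{thm:3}\,(ii).
\end{itemize}
Throughout, $\mathcal{O}$ is the ring of integers of the real quadratic field $K$, and $\varepsilon_0>1$ is its fundamental unit.
The conjugates of a number $x$ and an ideal $\fa$ are $x'$ and $\fa'$.
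Implied constants may depend on $\alpha,\sigma,\kappa$ and $\eta$.

\section{A resonance argument}\label{sec:2}
The proof of the next result uses a resonator with non-negative coefficients, as in \cite{AMM}.

\begin{proposition}\label{prop:res}
Let $1/2<\sigma<1$. There is a constant $C>0$ with the following property.
Suppose that $N\geq C$, $y\geq\log N$, and
\[
V:=C^{-1}N^{-\sigma}\mathcal{E}(N,y)^{1/2}\geq C.
\]
Then $\mathbf{P}(|\zeta(\sigma,\X_\alpha)|>V)\geq e^{-Cy}$, and $\max_{\sqrt T\leq t\leq T}|\zeta(\sigma+it,\alpha)|\geq V$ for all $T\geq e^{Cy}$.
\end{proposition}

\begin{proof}
Let $h$ be the class number of $K$.
For each prime ideal $\fp$, take a generator $\varpi_\fp$ of $\fp^h$ with $1\leq\varpi_\fp<\varepsilon_0$.
Let $\Lambda$ consist of $\varepsilon_0$ and all the $\varpi_\fp$.
There is a unique expression $(n+\alpha)^h=\prod_{\lambda\in\Lambda}\lambda^{b_\lambda(n)}$, and
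\[
|b(n)|:=\sum_\lambda|b_\lambda(n)|\ll\log(n+2).
\]
The random variables of \cite[Section 2]{Mine} are $\X_\alpha(n)=\prod_\lambda\mathcal{X}_\lambda^{b_\lambda(n)}$, where the $\mathcal{X}_\lambda$ are independent and uniform on the unit circle.

Let $\Lambda_y$ consist of $\varepsilon_0$ and the $\varpi_\fp$ with $\Nm\fp\leq y$.
Put $r=1-1/\log N$, and define for $|x_\lambda|=1$
\[
D(x)=\prod_{\lambda\in\Lambda_y}\frac{1-r^2}{|1-rx_\lambda|^2}=\sum_bc(b)x^b.
\]
Here $c(b)=r^{|b|}$ if $b$ is supported on $\Lambda_y$, and $c(b)=0$ otherwise.
Since $|\Lambda_y|\ll y/\log y$, we have $0\leq D\leq(2\log N)^{|\Lambda_y|}=e^{O(y)}$.
Every pair counted by $\mathcal{E}(N,y)$ has $c(b(m)-b(n))\gg1$. Hence
\[
S:=\sum_{1\leq m,n\leq N}\frac{c(b(m)-b(n))}{(m+\alpha)^\sigma(n+\alpha)^\sigma}\geq4V^2
\]
if $C$ is large.

The random series converges in $L^2$, and all terms in the expansion of the mean of $D(\mathcal{X})|\zeta(\sigma,\X_\alpha)|^2$ are non-negative.
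So this mean is at least $S$.
As $\alpha$ is irrational, the product $(m+\alpha)(n+\alpha)$ determines $\{m,n\}$, which gives $\mathbf{E}|\zeta(\sigma,\X_\alpha)|^4\ll1$.
The Cauchy--Schwarz inequality now yields
\[
4V^2\leq V^2+e^{O(y)}\,\mathbf{P}(|\zeta(\sigma,\X_\alpha)|>V)^{1/2},
\]
and the first assertion follows.

Next, let $\mu$ be the measure $(1-|t|/T)D((\lambda^{it/h})_\lambda)\,dt$ on $[-T,T]$.
Put
\[
\ell(b)=\frac1h\sum_\lambda b_\lambda\log\lambda,\qquad\Psi(x)=\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{itx}\,dt\geq0.
\]
The total mass of $\mu$ is $\|\mu\|=\sum_bc(b)\Psi(\ell(b))\geq T$.
Since $c(b+b_0)\geq c(b)c(b_0)$, we have
\[
\int e^{-it\ell(b_0)}\,d\mu=\sum_bc(b+b_0)\Psi(\ell(b))\geq c(b_0)\|\mu\|
\]
for every $b_0$.
As $T\geq N$, the sum $Z(t)=\sum_{0\leq n\leq T}(n+\alpha)^{-\sigma-it}$ therefore satisfies $\int|Z|^2\,d\mu\geq S\|\mu\|$.
The approximation formula \cite[p.~78]{KV} gives
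\[
Z(t)=\zeta(\sigma+it,\alpha)+O\Big(\frac{T^{1-\sigma}}{1+|t|}\Big),\qquad\zeta(\sigma+it,\alpha)\ll(1+|t|)^{1-\sigma}
\]
for $|t|\leq T$.
Thus the range $|t|\leq\sqrt T$ contributes at most $e^{O(y)}T^{3/2-\sigma}\leq T$ to the integral.
Since $|Z|$ is even, there is $t\in[\sqrt T,T]$ with $|Z(t)|^2\geq4V^2-1$.
For this $t$ we have $\zeta(\sigma+it,\alpha)=Z(t)+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1} and \ref{thm:2}]
For (i), apply Theorem \ref{thm:3}\,(i) with $\kappa=(5-8\sigma)/24$.
With $N=R^{2+3\kappa}$ and $y=(\log R)^{1/\kappa}$, it gives
\[
N^{-2\sigma}\mathcal{E}(N,y)\geq R^{(4-6\sigma)\kappa}\geq\exp(\kappa y^\kappa/4).
\]
So Proposition \ref{prop:res} applies for every large $y$ with $\log V\gg y^\kappa$.
Since $c<\kappa$, both statements (i) follow.
For (ii), take $y=N^\eta$ with $\eta<1-\sigma$.
Then Proposition \ref{prop:res} applies with $V\gg y^{(1-\sigma)/(2\eta)}$, and $\eta$ can be arbitrarily small.
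\end{proof}

\section{Proof of Theorem \ref{thm:3}\,(i)}\label{sec:3}

\subsection{Preliminary lemmas}
Fix an integer $q\geq1$ such that $\vartheta=q\alpha\in\mathcal{O}$.
For a column vector $u\in\Z^2$, put $z(u)=u_1+u_2\vartheta$. Then
\[
z(u)'z(v)=u_1v_1+u_2v_1(\vartheta+\vartheta')+u_2v_2\vartheta\vartheta'+\det(u,v)\,\vartheta.
\]
Hence, if the matrix $(u,v)\in\SL(\Z)$ is congruent to the identity modulo $q$, then
\begin{equation}\label{eq:factor}
z(u)'z(v)=q(n+\alpha)\quad\text{for some }n\in\Z.
\end{equation}

The following is a special case of Hecke's theorem \cite{Hecke} on the distribution of prime elements in a ray class.

\begin{lemma}\label{lem:hecke}
Let $0<\epsilon\leq1/4$. For all large $P$, there is a set $\mathcal{P}_\epsilon(P)$ of $\asymp_\epsilon P/\log P$ primes $p\in[P,2P]$, each of which is the norm of an element
\[
\pi_p\in1+q\Z[\vartheta]\quad\text{with}\quad\sqrt P\leq\pi_p,\pi_p'\leq(1+\epsilon)\sqrt P.
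\]
\end{lemma}

We fix one $\pi_p$ for each $p$.
We also need a lattice point count which is uniform in the level.
Fix a smooth function $k:[0,\infty)\to[0,1]$ which equals $1$ on $[0,2]$ and vanishes outside $[0,4]$.
Put $k_R(g)=k(\|g\|^2/R^2)$, where $\|g\|^2$ is the sum of the squares of the entries of $g$.

\begin{lemma}\label{lem:count}
Let $\Gamma\subset\SL(\Z)$ be a congruence subgroup containing $-1$, let $\gamma_0\in\SL(\Z)$, and let $1\leq R_1\leq R$.
Write $\nu(\Gamma)$ for the number of $\gamma\in\Gamma$ with $\|\gamma\|\leq2R_1$. Then
\[
\sum_{\gamma\in\Gamma\gamma_0}k_R(\gamma)=\frac{V_R}{[\SL(\Z):\Gamma]}+O_\epsilon\Big(\frac{R^{3/2+\epsilon}}{R_1^{3/2}}\big(R_1+\nu(\Gamma)+\nu(\gamma_0^{-1}\Gamma\gamma_0)\big)\Big),
\]
where $V_R\asymp R^2$ depends only on $R$.
\end{lemma}

\begin{proof}
The sum is an automorphic kernel at the points $i$ and $\gamma_0i$.
By \cite[Theorem 7.4]{Iwaniec}, it equals $2\sum_jh_R(t_j)f_j(i)\overline{f_j(\gamma_0i)}$ plus the corresponding Eisenstein integrals.
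Here $h_R$ is the Selberg transform of $k_R$, and the $f_j$ are orthonormal eigenfunctions with eigenvalues $1/4+t_j^2$.
The constant function gives the main term.
By Selberg's theorem, every other $t_j$ is real or equals $i\theta_j$ with $0<\theta_j\leq1/4$.

Each power of the Laplacian applied to $k_R$ is bounded uniformly in $R$.
The standard estimates for spherical functions therefore give
\[
h_R(t)\ll R^{1+\epsilon}(1+|t|)^{-4}\quad(t\in\R),\qquad R^{1+2\theta}\ll h_R(i\theta)\ll R^{1+2\theta+\epsilon}.
\]
At a point $w\in\SL(\Z)i$, the local spectral mass up to height $U\geq1$ is $O(U^2)$ by Bessel's inequality \cite[Section 7.2]{Iwaniec}.
The constant is absolute, since only $O(1)$ elements of $\SL(\Z)$ move $w$ by a distance at most $1$.
So the real spectral parameters contribute $O(R^{1+\epsilon})$.

The exceptional eigenvalues are treated by positivity, as in \cite{SX}.
The same expansion for $k_{R_1}$ at the pair $(i,i)$ gives
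\[
\sum_{\theta_j}R_1^{1+2\theta_j}|f_j(i)|^2\ll\nu(\Gamma)+R_1^{1+\epsilon}.
\]
At $\gamma_0i$ we get the same bound with the conjugate group.
It remains to use $R^{1+2\theta_j}\leq(R/R_1)^{3/2}R_1^{1+2\theta_j}$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The dispersion method}
Put
\[
y=(\log R)^{1/\kappa},\qquad L=R^{1/2-3\kappa},\qquad J=\lfloor R^{3\kappa}\rfloor.
\]
Let $\mathcal{M}$ be the set of $u$ for which $z(u)$ is a product of $\lfloor2\log R/\log y\rfloor$ distinct elements $\pi_p$ with $p\in\mathcal{P}_{1/4}(y/2)$.
Let $\mathcal{N}$ be the set of ideals generated by products of $\lfloor\log L/\log y\rfloor$ distinct elements $\pi_p$ with $p\in\mathcal{P}_{1/4}(y/8)$.
The ideals in $\mathcal{N}$ have distinct squarefree norms of size $L^{1+o(1)}$, and they are coprime to $z(u)$ for $u\in\mathcal{M}$.
From $\binom ab=(a/b)^be^{O(b)}$ we obtain
\[
|\mathcal{M}|=R^{2-2\kappa+o(1)},\quad|\mathcal{N}|=L^{1-\kappa+o(1)},\quad\rho:=\sum_{\fn\in\mathcal{N}}\frac1{\Nm\fn}=L^{-\kappa+o(1)}.
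\]

Each $u\in\mathcal{M}$ is primitive and congruent to $(1,0)$ modulo $q$, and $0<z(u),z(u)'\leq R$.
Complete $u$ to a matrix $\gamma_u=(u,v)\in\SL(\Z)$ congruent to the identity modulo $q$.
Replacing $v$ by $v+jqu$ adds $jz(u)z(u)'$ to the integer $n$ in \eqref{eq:factor}.
So we may choose $v$ with $1\leq n\leq z(u)z(u)'$.
Then \eqref{eq:factor} and its conjugate show that $\|\gamma_u\|\leq C_0R$ for a constant $C_0\geq1$.
For $0\leq j<J$, the matrices $(u,v+jqu)$ give integers $1\leq n\leq R^{2+3\kappa}$.

Put $x_j=(jq,1)$, so that $\gamma x_j=v+jqu$ for $\gamma=(u,v)$.
For every $\gamma\in\SL(\Z)$, define
\[
\Delta(\gamma)=\sum_{0\leq j<J}\sum_{\fn\in\mathcal{N}}\Big(\mathbf{1}_{\fn\mid z(\gamma x_j)}-\frac{\mathbf{1}_{(\fn,z(u))=1}}{\Nm\fn}\Big).
\]

\begin{proposition}\label{prop:disp}
We have
\[
\sum_{\gamma\in\SL(\Z)}k_{C_0R}(\gamma)\Delta(\gamma)^2\leq R^{o(1)}\big(R^2J\rho+R^{3/2}J^2|\mathcal{N}|\big).
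\]
\end{proposition}

\begin{proof}
Expand the square, and detect coprimality by the M\"obius function.
A condition $\pi_p\mid z(\gamma x)$ says that $\gamma$ maps the line through $x$ to a fixed line modulo $p$.
Thus each resulting set of matrices is either empty or a coset $\Gamma\gamma_0$, where $\Gamma$ is the stabilizer of the fixed lines involved.
Apply Lemma \ref{lem:count} to each coset.
The main terms add up to $V_{C_0R}\,\mathbf{E}[\Delta^2]$, where the mean is taken over $\SL(\Z/\Pi\Z)$ and $\Pi$ is the product of the primes in $\mathcal{P}_{1/4}(y/8)$.

To estimate this mean, fix $u$.
Then $v=v_0+tu$ with $t$ uniform modulo $\Pi$.
If $\fn$ is not coprime to $z(u)$, both terms belonging to $\fn$ vanish.
Otherwise $\fn\mid z(v+jqu)$ places $t+jq$ in one class modulo $\Nm\fn$, and these classes are compatible for different $\fn$.
For two such ideals with norms $n_1,n_2$ and $d=(n_1,n_2)$, the covariance of the sums over $j$ is
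\[
\sum_{j_1,j_2}\frac{d\,\mathbf{1}_{d\mid j_1-j_2}-1}{n_1n_2}\ll\frac{Jd}{n_1n_2}.
\]
Since $\sum_{n_2}(n_1,n_2)/n_2\leq R^{o(1)}$ by the divisor bound, we get $\mathbf{E}[\Delta^2]\leq J\rho R^{o(1)}$.

For the terms containing a factor $1/\Nm\fn$, take $R_1=1$.
Their errors add up to at most $R^{3/2+o(1)}J^2|\mathcal{N}|$.
The other terms count the matrices with $\fn_1\mid z(\gamma x_{j_1})$ and $\fn_2\mid z(\gamma x_{j_2})$.
For these take $R_1=|\mathcal{N}|^2$.
It suffices to prove, for fixed $j_1,j_2$, that
\begin{equation}\label{eq:stab}
\sum_{\fn_1,\fn_2}\big(\nu(\Gamma)+\nu(\gamma_0^{-1}\Gamma\gamma_0)\big)\leq R_1^2R^{o(1)},
\end{equation}
where empty sets are omitted.

If $g\in\Gamma$ has columns $g_1,g_2$, then $\fn_1$ and $\fn_2$ both divide $z(g_2)-\vartheta z(g_1)$.
This number vanishes only if $g$ represents multiplication by a unit.
If $g\in\gamma_0^{-1}\Gamma\gamma_0$, then $\Nm\fn_i$ divides $\det(gx_{j_i},x_{j_i})$ for $i=1,2$.
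This determinant vanishes only if $gx_{j_i}=\pm x_{j_i}$.
Among the $O(R_1^2)$ matrices with $\|g\|\leq2R_1$, only $O(R_1)$ are of these degenerate kinds, and each is counted at most $|\mathcal{N}|^2=R_1$ times.
Every other matrix is counted $R^{o(1)}$ times by the divisor bound.
This proves \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}\,{\rm(i)}]
We have $J\rho\geq R^{5\kappa/2}$ and $L^{1+\kappa}\leq R^{1/2-5\kappa/2}$ for large $R$.
So the bound of Proposition \ref{prop:disp} is $o(|\mathcal{M}|J^2\rho^2)$, and the Cauchy--Schwarz inequality gives
\[
\sum_{u\in\mathcal{M}}|\Delta(\gamma_u)|=o(|\mathcal{M}|J\rho).
\]
Hence there are $(1+o(1))|\mathcal{M}|J\rho$ triples $(u,j,\fn)$ with $\fn\mid z(\gamma_ux_j)$.
Each gives an integer $1\leq n\leq R^{2+3\kappa}$ and an integral ideal $\fc$ with
\[
(q(n+\alpha))=(z(u)')\,\fn\,\fc,\qquad\Nm\fc\leq R^{2+o(1)}J^2/L.
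\]
By the divisor bound, each $n$ arises from $R^{o(1)}$ triples, and we keep one of them.
If $m$ and $n$ have the same $\fc$, then $(m+\alpha)/(n+\alpha)$ is a $y$-unit.
Applying the Cauchy--Schwarz inequality to the sum over $\fc$, we conclude that
\[
\mathcal{E}(R^{2+3\kappa},y)\geq\frac{(|\mathcal{M}|J\rho)^2}{R^{2+o(1)}J^2/L}=R^{5/2-8\kappa+6\kappa^2+o(1)}.\qedhere
\]
\end{proof}

\section{A variant of the Matom\"aki--Radziwi\l\l\ theorem}\label{sec:4}
From now on $0<\eta<1$ is fixed, $R$ is large, and $X=R^2$.
A function $F$ from the non-zero ideals of $\mathcal{O}$ to $[-1,1]$ is called \emph{stable} if $F(\fp\fa)=F(\fa)$ for all $\fa$ and all prime ideals with $\Nm\fp\leq R^\eta$.
It is called \emph{centred} if it is stable and $\sum_{\Nm\fa\leq X}F(\fa)=0$.
All estimates below are uniform in such $F$.
We write $F(u)$ for the value of $F$ at the ideal $(z(u))$.

Let $s(u)=u_1/u_2$ denote the slope of $u$.
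Choose $s_0$ so large that, for $s\geq s_0-1$, the numbers $s+\vartheta$ and $s+\vartheta'$ are positive and
\[
\theta(s)=\frac1{2\log\varepsilon_0}\log\frac{s+\vartheta}{s+\vartheta'}
\]
lies in $(-1/4,1/4)$. The derivative of $\theta$ does not vanish there. Put
\[
\mathcal{C}=\{x\in\R^2\mid1/4\leq x_2\leq1/2,\ s_0\leq s(x)\leq s_0+1\}.
\]
The goal of this section is the following result.

\begin{proposition}\label{prop:sector}
Fix a Lipschitz function $w$ supported in $\mathcal{C}$ and a residue class in $\Z^2$ to any modulus.
Put $A(u)=w(u/R)F(u)$ for primitive $u$ in this class, and $A(u)=0$ otherwise. Then
\[
\lim_{H\to\infty}\limsup_{R\to\infty}\sup_{F\text{ centred}}\frac1H\int_\R\Big|\sum_{t\leq s(u)<t+H/X}A(u)\Big|\,dt=0.
\]
\end{proposition}

\subsection{Preliminary lemmas}
Let $\Xi$ be a character of the group of fractional ideals such that
\[
\Xi((x))=\exp\Big(\frac{\pi i}{\log\varepsilon_0}\log\Big|\frac x{x'}\Big|\Big).
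\]
Thus $\Xi((z(u)))=e^{2\pi i\theta(s(u))}$ for $u\in R\mathcal{C}$.
Fix a unitary Hecke character $\psi$ of $K$ and a function $w_0\in C_c^\infty(0,\infty)$.

We quote two results on Hecke $L$-functions.
By \cite[Theorem 1.1]{MV}, there is $0<\delta<1/2$ with $L(1/2+it,\Xi^k)\ll(|k|+|t|)^{1/2-\delta}$ for $k\neq0$.
Mellin inversion gives, for each fixed $w_1\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:subconvex}
\sum_\fa w_1(\Nm\fa/Y)\Xi^k(\fa)\ll Y^{1/2}|k|^{1/2-\delta}\qquad(k\neq0).
\end{equation}
By Coleman \cite{Coleman}, there are $k_0=k_0(\psi)$ and $c=c(\psi)>0$ such that $L(s,\psi\Xi^k)$ has no zeros with $\sigma\geq1-c(\log X)^{-2/3}(\log\log X)^{-1/3}$ and $|t|\leq X$, provided that $k_0<|k|\leq X$.
For these $k$, the explicit formula gives
\begin{equation}\label{eq:coleman}
\sum_{\Nm\fp\leq P}\psi\Xi^k(\fp)\ll\frac P{(\log X)^{10}}\qquad\big(\exp((\log X)^{3/4})\leq P\leq X\big).
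\end{equation}

\begin{lemma}\label{lem:long}
If $F$ is centred, then $\sum_\fa F(\fa)\psi(\fa)w_0(\Nm\fa/X)=o(X)$.
\end{lemma}

\begin{proof}
Write $F(\fa)=\sum_{\fd\mid\fa}g(\fd)$.
Then $g$ is supported on ideals with no prime factor of norm at most $R^\eta$, and $g(\fd)\ll1$ for $\Nm\fd\leq X^2$.
By the upper bound sieve, there are $O(Y/\log X)$ such ideals with $1<\Nm\fd\leq Y$.
Thus $\sum_{\Nm\fd\leq X}|g(\fd)|/\Nm\fd\ll1$, and the divisors with $\Nm\fd>X/\log X$ contribute $o(X)$ to our sum.

We have $\sum_\fa\psi(\fa)w_0(\Nm\fa/Y)=cY^{1+it}+o(Y)$, where $c=0$ unless $\psi(\fa)=\Nm\fa^{it}$ on the ideals prime to the modulus.
So our sum equals
\[
cX^{1+it}\sum_{\Nm\fd\leq X/\log X}\frac{g(\fd)}{\Nm\fd}+o(X).
\]
The same calculation for $\sum_{\Nm\fa\leq X}F(\fa)=0$ shows that the sum over $\fd$ is $o(1)$.
\end{proof}

Write $\fa\sim\fb$ if $\fa\fb'=\fa'\fb$.
Fix $n_0\geq1$, and let $\mathcal{I}$ be the set of ideals divisible by no rational integer greater than $n_0$.
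Each class of $\sim$ contains $O_{n_0}(1)$ members of $\mathcal{I}$.
In the next two lemmas, implied constants may depend on $n_0$.

\begin{lemma}\label{lem:mean}
For $T,Y\geq1$ and any complex numbers $c(\fa)$, we have
\begin{equation}\label{eq:mean}
\sum_{|k|\leq T}\Big|\sum_{\Nm\fa\leq Y}c(\fa)\Xi^k(\fa)\Big|^2\ll(T+Y)\sum_{\fa\sim\fb}|c(\fa)c(\fb)|.
\end{equation}
Furthermore, let $P\geq2$, and let
\[
Q(k)=\frac1P\sum_{\substack{\fp\text{ split}\\P<\Nm\fp\leq2P}}a(\fp)\Xi^k(\fp),\qquad B(k)=\frac1Y\sum_{\substack{\fa\in\mathcal{I}\\\Nm\fa\ll Y}}b(\fa)\Xi^k(\fa)
\]
with $|a(\fp)|\leq1$ and $b(\fa)\ll1$.
If $\ell\geq1$ is an integer with $P^\ell Y\geq T$, then
\begin{equation}\label{eq:moment}
\sum_{|k|\leq T}|Q(k)^\ell B(k)|^2\ll(6\ell)^{2\ell}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:mean} we may restrict to one ideal class.
Then $\fa\fb'=(x)$ with $x\in\mathcal{O}$ and $\varepsilon_0^{-1}\leq|x/x'|\leq\varepsilon_0$.
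We have $|x|\ll Y$ and $\Xi(\fa)/\Xi(\fb)=\Xi((x))$.
If $x'=\pm x$, then $\fa\sim\fb$ and $\Xi(\fa)=\Xi(\fb)$.
Otherwise $|x\pm x'|\geq1$ for both signs, so $|\Xi(\fa)-\Xi(\fb)|\gg1/Y$.
Thus \eqref{eq:mean} follows from the large sieve inequality.

For \eqref{eq:moment} we may assume, at the cost of a factor $4^\ell$, that $Q$ contains at most one prime ideal above each rational prime.
By \eqref{eq:mean}, the sum is $\ll2^\ell W/(P^\ell Y)$.
Here $W$ counts the solutions of $\fm_1\fa_1\sim\fm_2\fa_2$, where $\fa_1,\fa_2$ occur in $B$ and $\fm_1,\fm_2$ are ordered products of $\ell$ primes occurring in $Q$.

Suppose that removing the greatest common divisor of $\fm_1,\fm_2$ leaves ideals $\fn_1,\fn_2$ with $i$ prime factors each.
There are at most $\ell!^2P^{\ell+i}$ such choices of the primes.
The ideal $\fe=\fn_1\fn_2'$ has no two conjugate prime factors, and $\fe\fa_1\sim\fa_2$.
Comparing valuations, we find $\fe=\fe_1\fe_2$ with $\fe_1'\mid\fa_1$ and $\fe_2\mid\fa_2$.
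There are at most $4^i$ factorizations of $\fe$, and in each of them one factor has norm at least $P^i$.
Since either of $\fa_1,\fa_2$ determines the other up to $O(1)$ choices, there are $O(4^iY/P^i)$ pairs $\fa_1,\fa_2$.
Hence $W\ll4^\ell\ell!^2P^\ell Y$, and \eqref{eq:moment} follows.
\end{proof}

\subsection{The Matom\"aki--Radziwi\l\l\ method}
Put $\Phi=\mathbf{1}_{\mathcal{I}}\psi F$, and define
\[
S(k;Y)=\frac1Y\sum_\fa\Phi(\fa)w_0(\Nm\fa/Y)\Xi^k(\fa).
\]

\begin{lemma}\label{lem:MR}
We have
\[
\lim_{H\to\infty}\limsup_{R\to\infty}\sup_{F\text{ stable}}\sum_{k_0<|k|\leq X/H}|S(k;X)|^2=0.
\]
\end{lemma}

\begin{proof}
We say that a split prime ideal has \emph{level} $j$ if
\[
(2j)^3<\log\log\Nm\fp\leq(2j+1)^3.
\]
The sum $L_j$ of $1/\Nm\fp$ over these ideals is $\asymp j^2$.
Let $j_0$ be large and fixed, and let $H$ exceed all norms of level $j_0$.
Let $j_1$ be the least integer with $(2j_1)^3\geq\frac34\log\log X$.
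All norms of level at most $j_1$ are below $\exp((\log X)^{9/10})$.
Divide the range of norms of level $j$ into $M_j$ intervals $I\subset(P_I,(1+j^{-2})P_I]$ with left endpoints $P_I$.
We can arrange that $\log M_j\ll j^3$ and $M_{j_1}\ll\log X$.
Put
\[
Q_I(k)=\frac1{P_I}\sum_{\substack{\fp\text{ split}\\\Nm\fp\in I}}\psi\Xi^k(\fp),\qquad B_I(k)=S(k;X/P_I).
\]
We claim that, for $j_0\leq j\leq j_1$,
\begin{equation}\label{eq:TK}
\sum_{|k|\leq X}\Big|S(k;X)-\frac1{L_j}\sum_{I\text{ of level }j}Q_I(k)B_I(k)\Big|^2\ll j^{-2}.
\end{equation}

Multiply out $Q_IB_I$, and write $\fb=\fp\fa$.
Let $\omega_j(\fb)$ be the number of prime ideals of level $j$ dividing $\fb$.
By stability, the total coefficient of an ideal $\fb\in\mathcal{I}$ is
\[
\frac{\Phi(\fb)}X\,\frac{\omega_j(\fb)}{L_j}\big(w_0(\Nm\fb/X)+O(j^{-2})\big),
\]
and it vanishes unless $\Nm\fb\asymp X$.
The Tur\'an--Kubilius inequality states that $\sum_{\Nm\fb\ll X}(\omega_j(\fb)-L_j)^2\ll XL_j$.
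Together with \eqref{eq:mean}, it shows that these terms are acceptable in \eqref{eq:TK}.

If $\fb\notin\mathcal{I}$, then $\fb=p\fc$ with $p=\Nm\fp$ and $\fc\in\mathcal{I}$, and $\Xi(\fb)=\Xi(\fc)$.
The total coefficient of $\fc$ is $\ll(XL_j)^{-1}\#\{p\mid p^2\Nm\fc\asymp X\}$, where $p$ runs over the norms of level $j$.
By \eqref{eq:mean}, these terms contribute
\[
\ll L_j^{-2}\sum_{p_1\asymp p_2}p_1^{-2}\ll L_j^{-1}.
\]
This proves \eqref{eq:TK}.

Put $\beta=\delta/10$ and $\beta_j=\beta(1-1/j)$.
Call $k$ \emph{$j$-small} if $|Q_I(k)|\leq P_I^{-\beta_j}$ for all $I$ of level $j$.
Among the integers $k_0<|k|\leq X/H$, let $\mathcal{T}_j$ consist of those for which $j$ is the least index in $[j_0,j_1]$ with this property.
Let $\mathcal{U}$ consist of the remaining ones.
By \eqref{eq:TK},
\begin{equation}\label{eq:Tj}
\sum_{k\in\mathcal{T}_j}|S(k;X)|^2\ll j^{-2}+M_j^2\max_{I\text{ of level }j}\sum_{k\in\mathcal{T}_j}|Q_I(k)B_I(k)|^2.
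\end{equation}
If $j=j_0$, the last sum is $\ll P_I^{-2\beta_j}$ by \eqref{eq:mean}, since $H\geq P_I$.

If $j>j_0$, each $k\in\mathcal{T}_j$ satisfies $|Q_{\tilde I}(k)|>P_{\tilde I}^{-\beta_{j-1}}$ for some $\tilde I$ of level $j-1$.
Apply \eqref{eq:moment} with $\ell=\lceil\log P_I/\log P_{\tilde I}\rceil$.
It bounds the last sum in \eqref{eq:Tj} by
\[
\ll\sum_{\tilde I}P_I^{-2\beta_j}P_{\tilde I}^{2\ell\beta_{j-1}}(6\ell)^{2\ell}\leq P_I^{-2\beta/j^2}\sum_{\tilde I}P_{\tilde I}(6\ell)^{2\ell}.
\]
By the choice of levels, each of $\log M_j$, $\log M_{j-1}$, $\log P_{\tilde I}$ and $\ell\log6\ell$ is $o(j^{-2}\log P_I)$ as $j\to\infty$.
Hence \eqref{eq:Tj} is $O(j^{-2})$ in both cases.

No $k\in\mathcal{U}$ is $j_1$-small.
Applying \eqref{eq:moment} with $B=1$, $Y=1$ and $\ell=\lceil\log X/\log P_I\rceil$, we obtain $|\mathcal{U}|\ll X^{3\beta}$.
Let $I$ have level $j_1$, and put $Y=X/P_I=X^{1-o(1)}$.
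The Hal\'asz--Montgomery inequality and \eqref{eq:subconvex} give
\[
\sum_{k\in\mathcal{U}}|B_I(k)|^2\ll Y^{-1}\big(Y+|\mathcal{U}|Y^{1/2}X^{1/2-\delta}\big)\ll1.
\]
Moreover $Q_I(k)\ll(\log X)^{-10}$ by \eqref{eq:coleman}.
So \eqref{eq:TK} with $j=j_1$ shows that $\mathcal{U}$ contributes $o(1)$.
The whole sum is therefore $O(1/j_0)+o(1)$, and $j_0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sector}]
Let $\nu$ be the signed measure on $\R/\Z$ with mass $A(u)/X$ at $\theta(s(u))$.
Its total variation is $O(1)$.
Let $\mathcal{K}$ be the Fej\'er kernel of order $\lfloor X/\sqrt H\rfloor$.
We first prove that
\begin{equation}\label{eq:fejer}
\|\nu*\mathcal{K}\|_{L^1}\to0\quad\text{as $R\to\infty$ and then $H\to\infty$}.
\end{equation}
This property is preserved by linear combinations, rotations, and approximation in total variation.

Up to a set of arbitrarily small density, primitivity is a congruence condition.
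We may therefore drop it, and suppose that $z(u)$ runs over a single class $z_0+m\mathcal{O}$ with $z_0\neq0$.
Put $\fd=(z_0,m)$.
This class consists of the $z\in\fd$ for which $z/z_0$ is multiplicatively congruent to $1$ modulo $m\fd^{-1}$.
Write $(z)=\fd\fa$, so that $F((z))=F(\fa)$ for large $R$.
The sum of $w(u/R)$ over the generators belonging to $\fa$ is a fixed continuous function of $\Nm\fa/X$ and of the image of $\fa$ in the compact Arakelov ray class group modulo $m\fd^{-1}$.
This function has compact support, and the characters of that group are Hecke characters.
By the Stone--Weierstrass theorem, it is enough to treat a measure with Fourier coefficients
\[
\frac1X\sum_\fa F(\fa)\psi(\fa)w_0(\Nm\fa/X)\Xi^k(\fa).
\]

Restricting to $\fa\in\mathcal{I}$ changes this measure by $O(1/n_0)$ in total variation, and the new coefficients are $S(k;X)$.
For $|k|\leq k_0$ they are $O(1/n_0)+o(1)$, by Lemma \ref{lem:long} applied to $\psi\Xi^k$.
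The others are covered by Lemma \ref{lem:MR}.
Since $k_0$ does not depend on $n_0$, Parseval's identity gives \eqref{eq:fejer}.

Finally, the sum in the proposition is $X\nu(I_t)$, where $I_t=\theta([t,t+H/X))$.
Replace the indicator function of $I_t$ by its convolution with $\mathcal{K}$, and integrate over $t$.
Since $|d\theta/ds|\asymp1$ in the relevant range, we obtain
\[
\frac XH\int|\nu(I_t)|\,dt\ll\|\nu*\mathcal{K}\|_{L^1}+\int_{-1/2}^{1/2}\mathcal{K}(x)\min\Big(\frac{X|x|}H,1\Big)\,dx.
\]
The last integral is $O(H^{-1/2}\log H)$, which finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:3}\,(ii)}\label{sec:5}
We use the following standard form of the equidistribution of $\SL(\Z)$, which is a consequence of bounds for Kloosterman sums; see \cite{Good}.

\begin{lemma}\label{lem:equi}
Fix $m\geq1$, $\gamma_0\in\SL(\Z/m\Z)$, and a Riemann integrable function $\phi$ with compact support in $\R\times(0,\infty)\times\R$. Then
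\[
\lim_{R\to\infty}\frac1{R^2}\sum_{\substack{(u,v)\in\SL(\Z)\\(u,v)\equiv\gamma_0\bmod m}}\phi\Big(s(u),\frac{u_2}R,\frac{v_2}R\Big)=\frac{6/\pi^2}{|\SL(\Z/m\Z)|}\int\phi.
\]
\end{lemma}

Fix a non-zero Lipschitz function $w:\R^2\to[0,1]$ supported in $\mathcal{C}$.
For stable functions $F$ and $G$, we study
\[
C(U;F,G)=\frac1{U^2}\sum_{\substack{(u,v)\in\SL(\Z)\\(u,v)\equiv1\bmod q}}w(u/U)w(v/U)F(u)G(v).
\]
Put $A(u)=w(u/R)F(u)$ for primitive $u\equiv(1,0)\bmod q$, and $B(v)=w(v/R)G(v)$ for primitive $v\equiv(0,1)\bmod q$.
Let $A$ and $B$ vanish elsewhere.
We shall compare $C$ with the correlations
\[
r(p)=\frac1{R^2}\sum_{\det(u,v)=p}A(u)B(v).
\]
Note that the slopes of primitive vectors with $0<u_2\leq R$ are at least $R^{-2}$ apart.

\subsection{Prime determinants}
In this subsection, $o(\cdot)$ refers to letting first $R\to\infty$ and then $P\to\infty$.
We put $W=P/\log P$.

\begin{proposition}\label{prop:prime}
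If $F$ or $G$ is centred, then $\sum_{P\leq p\leq2P}|r(p)|=o(W)$.
\end{proposition}

\begin{proof}
The argument does not depend on the sign of the determinant, so we may assume by symmetry that $F$ is centred.
Let $a(p)$ be the sign of $r(p)$ for primes $P\leq p\leq2P$, and let $a$ vanish elsewhere.
Take a continuous function $\phi\geq0$ supported in $[1/8,1]$ and equal to $1$ on $[1/4,1/2]$.
By the Cauchy--Schwarz inequality in $v$, it suffices to prove
\begin{equation}\label{eq:TT}
\sum_{u,\tilde u}A(u)A(\tilde u)\sum_{v\in\Z^2}\phi(v_2/R)\,a(\det(u,v))\,a(\det(\tilde u,v))=o(R^2W^2).
\end{equation}
Put $m=\det(u,\tilde u)$, $p=\det(u,v)$ and $\tilde p=\det(\tilde u,v)$.
Then $mv=p\tilde u-\tilde pu$, so $|m|\leq8P$.
If $m=0$, then $u=\tilde u$, and these terms contribute $O(R^2W)$.
If $m\neq0$, then $\tilde u\equiv\tau u\bmod m$ for a unique reduced residue $\tau$.
In this case $p,\tilde p$ give an integral vector $v$ if and only if $\tilde p\equiv\tau p\bmod m$.

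Write $\tilde u=\tau u+mu^*$, so that $(u,u^*)\in\SL(\Z)$.
By Lemma \ref{lem:equi}, there are $O(R^2/|m|)$ pairs $u,\tilde u$ with given $m,\tau$.
If $p,\tilde p$ are also given, the condition $|p\tilde u_2-\tilde pu_2|\leq|m|R$ reduces this number to $O(R^2/P)$.
So the terms with a given $m$ and $p,\tilde p\nmid m$ contribute $O(R^2W^2/P)$.
If $p$ or $\tilde p$ divides $m$, then $p=\tilde p$, and such terms contribute $O(R^2)$ for each $m$.

Consequently, the range $|m|\leq2\epsilon P$ contributes $O(\epsilon R^2W^2)$.
The $O(W)$ values of $m$ with a prime factor in $[P,2P]$ contribute $o(R^2W^2)$.
We omit these values, and indicate this by $\sum^\flat$.
We also insert a continuous cutoff in $m/P$ which is supported in $\epsilon\leq|m|/P\leq9$ and equals $1$ for $2\epsilon\leq|m|/P\leq8$.

Put $x=u_2/R$ and $\tilde x=\tilde u_2/R$.
The factor $\phi((p\tilde x-\tilde px)/m)$ is now a continuous function of $(p/P,\tilde p/P,m/P,x,\tilde x)$ on a compact set.
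The total number of quadruples $(u,\tilde u,p,\tilde p)$ with $\tilde p\equiv\tau p\bmod m$ is $O_\epsilon(R^2W^2)$.
So we may approximate this factor uniformly by a polynomial, and it suffices to prove
\begin{equation}\label{eq:sep}
\sideset{}{^\flat}\sum_m\phi_0(m/P)\sum_{\det(u,\tilde u)=m}A_1(u)A_2(\tilde u)D(m,\tau)=o(R^2W^2).
\end{equation}
Here $\phi_0$ is continuous and supported in $\epsilon\leq|\cdot|\leq9$, the functions $A_1,A_2$ are as in Proposition \ref{prop:sector}, and
\[
D(m,\tau)=\sum_{\tilde p\equiv\tau p\bmod m}a_1(p)a_2(\tilde p)=\frac1{\varphi(|m|)}\sum_{\chi\bmod m}\chi(\tau)S_1(\chi)S_2(\overline\chi),
\]
where $S_i(\chi)=\sum_{P\leq p\leq2P}a_i(p)\chi(p)$ with bounded $a_i$.
From now on, constants in this proof may depend on $\epsilon$ and on the polynomial.

Consider first the characters of conductor greater than a fixed $f_0$.
We use the bound $O(R^2/|m|)$, the Cauchy--Schwarz inequality in $\tau$ and $m$, and orthogonality in $\tau$.
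Their contribution to \eqref{eq:sep} is then
\begin{equation}\label{eq:large}
\ll R^2\Big(\sum_{f_0<f\leq9P}\frac1f\sideset{}{^*}\sum_{\chi\bmod f}|S_1(\chi)S_2(\overline\chi)|^2\Big)^{1/2},
\end{equation}
where $\sum^*$ runs over primitive characters.
The large sieve for sequences supported on primes \cite[Th\'eor\`eme 8]{Bombieri}, and the ordinary large sieve for the product $S_1(\chi)\overline{S_2(\overline\chi)}$, give
\[
\sum_{f\leq P^{1/4}}\sideset{}{^*}\sum_{\chi\bmod f}|S_1(\chi)|^2\ll W^2,\qquad\sum_{f\leq9P}\sideset{}{^*}\sum_{\chi\bmod f}|S_1(\chi)S_2(\overline\chi)|^2\ll P^2W^2.
\]
Use the first bound for $f\leq P^{1/4}$ and the second for $f>P^{1/4}$.
Then \eqref{eq:large} is $\ll R^2W^2(f_0^{-1/2}+o(1))$.

It remains to show, for a fixed primitive character $\chi$ modulo $f$, that
\[
\sideset{}{^\flat}\sum_{f\mid m}\frac{\phi_0(m/P)}{\varphi(|m|)}\sum_{\det(u,\tilde u)=m}A_1(u)A_2(\tilde u)\chi(\tau)=o(R^2).
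\]
Each inner sum is $O(R^2)$.
In the identity $|m|/\varphi(|m|)=\sum_{d\mid m}\mu^2(d)/\varphi(d)$, we may therefore restrict to $d\leq d_0$ at a cost of $O(R^2/d_0)$.
We may then restore the omitted values of $m$.
The conditions $d\mid m$ and $f\mid m$, and the value $\chi(\tau)$, depend only on $u,\tilde u$ modulo $df$.
After splitting into residue classes, we need to prove
\[
\sum_{u,\tilde u}A_1(u)A_2(\tilde u)\phi_1(x\tilde xY)=o(PR^2),\qquad Y=\frac{R^2(s(u)-s(\tilde u))}P,
\]
for a continuous function $\phi_1$ supported in $[-9,9]$.

Only the $O(PR^2)$ pairs with $|Y|\leq144$ occur.
So we may replace $\phi_1(x\tilde xY)$ by a monomial in $x,\tilde x$ times the indicator function of a fixed interval $Y_1\leq Y<Y_2$.
For each $\tilde u$, the sum over $u$ is then a sum as in Proposition \ref{prop:sector}, with $H=(Y_2-Y_1)P$ and $t=s(\tilde u)+Y_1P/R^2$.
These points $t$ are at least $R^{-2}$ apart, and moving $t$ by at most $R^{-2}$ changes the sum by $O(1)$.
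Comparing the sum over $\tilde u$ with the integral over $t$, we get the bound $o(HR^2)+O(R^2)$.
Letting $d_0\to\infty$, $f_0\to\infty$ and finally $\epsilon\to0$, we obtain \eqref{eq:TT}.
\end{proof}

\subsection{Entropy decrement}

\begin{proposition}\label{prop:entropy}
For every $0<\epsilon\leq1/4$, there is a finitely supported probability measure $\lambda_\epsilon$ on the positive integers with the following property.
If $R$ is large, $F$ and $G$ are stable, and one of them is centred, then
\[
\sum_P\lambda_\epsilon(P)\,|C(R/\sqrt P;F,G)|\ll\epsilon.
\]
The implied constant does not depend on $\epsilon$.
\end{proposition}

\begin{proof}
We use the scales $P=P_j=(j!)^2$ with $j\geq j_0$, where $j_0$ is large in terms of $\epsilon$.
Let $\mathcal{P}_j=\mathcal{P}_\epsilon(P_j)$ be as in Lemma \ref{lem:hecke}.

\emph{Step 1: dilation.}
For $p\in\mathcal{P}_j$, define an integer matrix $M_p$ by $z(M_pu)=\pi_pz(u)$.
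It satisfies
\[
\det M_p=p,\qquad M_p\equiv1\bmod q,\qquad P^{-1/2}M_p=1+O(\epsilon).
\]
The lattice $\ell_p=M_p\Z^2$ is the preimage of a line modulo $p$.
Let $r^*(p)$ be the part of $r(p)$ with $v\in\ell_p$.
If $v\in\ell_p$ is primitive and $\det(u,v)=p$, then also $u\in\ell_p$.
Hence $(u,v)=M_p\gamma$ with $\gamma\in\SL(\Z)$.
Conversely, the columns of $M_p\gamma$ are primitive unless a column of $\gamma$ lies in the kernel of $M_p$ modulo $p$.
By Lemma \ref{lem:equi}, this excludes a proportion $O(1/p)$ of the matrices.
For large $R$, both $F$ and $G$ are invariant under $M_p$. Therefore
\begin{equation}\label{eq:dilate}
(p+1)r^*(p)=C(R/\sqrt P;F,G)+O(\epsilon).
\end{equation}

Round $A$ and $B$ toward zero to multiples of $\epsilon$, obtaining $A_0$ and $B_0$.
This changes $r(p)$ and $(p+1)r^*(p)$ by $O(\epsilon)$, since the two sums have $O(R^2)$ and $O(R^2/P)$ terms.

\emph{Step 2: a stationary process.}
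Order the primitive vectors with $0<u_2\leq R$ by slope; this is the Farey sequence.
The neighbours of $u$ satisfy $u^-+u^+=\iota(u)u$ for a positive integer $\iota(u)\leq2R/u_2$.
Choose $t$ uniformly at random in $[s_0-1,s_0+2]$.
For $i\geq0$, the $i$-th \emph{cell} is the interval $[t+iR^{-2},t+(i+1)R^{-2})$.
It contains at most one slope.
Put $\xi_i=(\iota(u),A_0(u),B_0(u))$ if it contains $s(u)$, and $\xi_i=0$ if it is empty.

Let $\gamma(t)=(u,u^-)\in\SL(\Z)$, where $u$ is the first vector with $s(u)\geq t$.
By the recursion above, the vector in a non-empty cell $i$ equals $\gamma(t)c_i$, where the primitive vector $c_i$ is determined by $\xi_0,\ldots,\xi_i$.
Likewise, $\gamma(t)^{-1}\gamma(t+iR^{-2})$ is determined by $\xi_0,\ldots,\xi_{i-1}$.

Let $Y_j$ be the reduction of $\gamma(t)$ modulo $\prod_{p\in\mathcal{P}_j}p$.
A matrix $(u,v)$ occurs as $\gamma(t)$ precisely when $0<u_2,v_2\leq R<u_2+v_2$.
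It does so on an interval of length $1/(u_2v_2)$ ending at $s(u)$.
The integral of $1/(xy)$ over the triangle $0<x,y\leq1<x+y$ is $\pi^2/6$.
Thus Lemma \ref{lem:equi}, applied on compact subsets of this triangle, shows that $Y_j$ becomes uniformly distributed as $R\to\infty$.

It suffices to prove the bound along a subsequence of any sequence of triples $(R,F,G)$ with $R\to\infty$, provided that $\lambda_\epsilon$ depends only on $\epsilon$.
The probability that a given cell contains a vector with $\iota(u)\geq k$ is $O(k^{-2})$.
So we may assume that the joint law of all $\xi_i$ and $Y_j$ converges, and we work with the limit law.
Shifting $t$ by $iR^{-2}$ changes its law by $o(1)$ in total variation.
Hence the limit law is invariant under the corresponding shift of the $\xi_i$ and $Y_j$.
The tail bound shows that the Shannon entropy $\mathbf{H}(\xi_0)$ is $O_\epsilon(1)$.

Put $n_j=33P_j$ and $H_j=\mathbf{H}(\xi_0,\ldots,\xi_{n_j-1})$.
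Let $I_j$ be the mutual information between $(\xi_0,\ldots,\xi_{n_j-1})$ and $Y_j$.
Divide the first $n_{j+1}$ variables into $(j+1)^2$ blocks of length $n_j$.
The variable $Y_j$ and the earlier blocks determine the shift of $Y_j$ to the start of each block.
By the chain rule and stationarity,
\[
H_{j+1}\leq\mathbf{H}(Y_j)+(j+1)^2(H_j-I_j).
\]
Since $\mathbf{H}(Y_j)\ll P_j$, division by $n_{j+1}$ and summation give
\begin{equation}\label{eq:info}
\sum_{j\geq j_0}\frac{I_j}{P_j}\ll_\epsilon1.
\end{equation}

\emph{Step 3: concentration.}
Let $P=P_j$, $p\in\mathcal{P}_j$ and $0\leq i<P$.
If cell $i$ contains $s(v)$, put
\[
Z_{p,i}=B_0(v)\sum_{\det(u,v)=p}A_0(u),
\]
and put $Z_{p,i}=0$ if it is empty.
At most two vectors $u$ contribute, and they satisfy $0<s(u)-s(v)\leq32P/R^2$.
So $Z_{p,i}$ is a bounded function of $\xi_0,\ldots,\xi_{n_j-1}$. Define
\[
U_p=\frac1P\sum_{0\leq i<P}Z_{p,i}\big((p+1)\mathbf{1}_{Y_jc_i\in\ell_p}-1\big).
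\]
Before passing to the limit, each $v$ in the support of $B_0$ lies in a given cell with probability $1/(3R^2)$. Hence
\begin{equation}\label{eq:EU}
3\,\mathbf{E}[U_p]=(p+1)r^*(p)-r(p)+O(\epsilon).
\end{equation}

Two distinct vectors in the first $P$ cells have a non-zero determinant of absolute value less than $P$.
Thus, for any value of $Y_j$, at most one of the vectors $Y_jc_i$ lies in $\ell_p$.
It follows that $U_p\ll1$.
If the $\xi_i$ are fixed and $Y_j$ is chosen uniformly, the $U_p$ are independent and have mean zero.
By Hoeffding's lemma, $\exp(x\sum_pU_p)$ then has mean at most $\exp(O(x^2|\mathcal{P}_j|))$ for every real $x$.

Now $I_j$ is the relative entropy of the joint law with respect to the product of its marginals.
The variational inequality for relative entropy gives
\[
x\,\mathbf{E}\Big[\sum_pU_p\Big]\leq I_j+O(x^2|\mathcal{P}_j|).
\]
Optimizing in $x$, we obtain $|\mathbf{E}[\sum_pU_p]|\ll(I_j|\mathcal{P}_j|)^{1/2}$.
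By Proposition \ref{prop:prime}, the mean of $|r(p)|$ over $\mathcal{P}_j$ is at most $\epsilon$ when $j_0$ and $R$ are large.
Combining this with \eqref{eq:dilate} and \eqref{eq:EU}, we find along our sequence that
\[
\limsup_{R\to\infty}|C(R/\sqrt{P_j};F,G)|\ll\epsilon+(I_j/|\mathcal{P}_j|)^{1/2}.
\]

Finally, let $\lambda_\epsilon(P_j)$ be proportional to $1/\log P_j$ for $j_0\leq j\leq j_1$.
By \eqref{eq:info} and Lemma \ref{lem:hecke}, we have $\sum_jI_j/(|\mathcal{P}_j|\log P_j)\ll_\epsilon1$.
On the other hand, $\sum_j1/\log P_j$ diverges.
So the $\lambda_\epsilon$-mean of $I_j/|\mathcal{P}_j|$ is at most $\epsilon^2$ if $j_1$ is large in terms of $\epsilon$ alone.
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:3}\,{\rm(ii)}]
Let $G$ be the indicator function of the ideals all of whose prime factors have norm at most $R^\eta$.
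Let $\rho$ be its mean over the ideals of norm at most $R^2$.
By Friedlander \cite{Friedlander}, $\rho$ tends to the value of the Dickman function at $2/\eta$, which is positive.
The functions $G$ and $1$ are stable, and $F=G-\rho$ is centred. We have
\[
C(U;G,G)=\rho^2C(U;1,1)+\rho\,C(U;1,F)+C(U;F,G).
\]
In these sums $s(v)=s(u)+O(U^{-2})$, so $C(U;1,1)$ tends to a positive constant by Lemma \ref{lem:equi}.
Apply Proposition \ref{prop:entropy} to the last two terms, with a small fixed $\epsilon$.
For every large $R$, we obtain an integer $P=O(1)$ with $C(R/\sqrt P;G,G)\gg1$.

Thus $\gg R^2$ matrices give, through \eqref{eq:factor}, an integer $1\leq n\ll R^2$ for which $q(n+\alpha)$ is an $R^\eta$-unit.
The element $z(v)$ divides $q(n+\alpha)$, and an ideal has $O(1)$ generators $z(v)$ with $v\in(R/\sqrt P)\mathcal{C}$.
By the divisor bound, each $n$ therefore arises from $R^{o(1)}$ matrices.
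Take $R$ to be a small constant multiple of $\sqrt N$.
Then $q(n+\alpha)$ is an $N^\eta$-unit for $N^{1-o(1)}$ integers $1\leq n\leq N$.
Every pair of these integers is counted by $\mathcal{E}(N,N^\eta)$, and the theorem follows.
\end{proof}

\end{document}
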